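\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\Large\bf An Algorithm Generating All BPS Deformations of the Abelian Born-Infeld Action in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
{\em In a fixed dimension $D=2n\ge4$ the traces of the Maxwell fieldstrength obey characteristic identities. Taking these fully into account, I find every analytic, derivative-free deformation of the Maxwell Lagrangian whose field equations are solved by holomorphic fields obeying a deformed Donaldson-Uhlenbeck-Yau condition. An algorithm gives these Lagrangians to all orders from one constant and one free function of $n$ invariants. The Abelian Born-Infeld (ABI) action is therefore not the only one in any such dimension. The first departures occur at orders $F^6,F^6,F^8,F^{16},F^{32}$ in $D=4,6,8,10,12$, and they are displayed. I also prove that the ABI action becomes unique, in each $D$ separately, if the condition is required to work for all small slopes.}

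\section{Introduction}

Slowly varying gauge fields on a D$p$-brane are governed by the Abelian Born-Infeld (ABI) action \cite{born,tsey}. With $\kappa=(2\pi\alpha')^2$, and with the tension and a constant removed, its Euclidean Lagrangian is
\begin{equation}\label{B}
B=\frac1\kappa\Big(\sqrt{\det(1+\sqrt\kappa\,F)}-1\Big).
\end{equation}
I allow any real $\kappa$, the Maxwell theory being $\kappa=0$. The field equations of (\ref{B}) are solved by holomorphic fields that obey a nonlinear version of the Donaldson-Uhlenbeck-Yau (DUY) condition \cite{mmms,jy}. These BPS fields are T-dual to branes at angles.

Pagaran \cite{pag}, following Delbourgo \cite{delb}, gave an algorithm for the characteristic identities among the traces $T_j=\mathrm{Tr}\,F^j$. He applied it to the ABI action through order $F^6$ in $D=4,6,8,10,12$. His paper ends with the suspicion that no other deformation of the Maxwell action admits such BPS solutions.

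The strongest result in this direction that I know of is due to De Foss\'e, Koerber and Sevrin \cite{dks} (see also \cite{koe}). They derive the ABI action to all orders, together with a single-trace stability condition, by cancelling each trace structure in the field equations separately. This determines the one series in the $T_j$ that works in all dimensions at once. It does not settle the question in a given dimension, because there the characteristic identities make the trace structures dependent.

The present work solves the problem in each fixed dimension $D=2n\ge4$, with no ansatz for the form of the stability condition. The solutions form an infinite-dimensional family, which I determine completely. The lowest orders in $F$ at which they can leave the family (\ref{B}) are as follows.
\begin{center}
\begin{tabular}{l|ccccc|c}
$D$&4&6&8&10&12&$2n\ge8$\\\hline
any stability condition&6&6&8&16&32&$2^{n-1}$\\
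the ABI stability condition&6&8&16&32&64&$2^{n}$
\end{tabular}
\end{center}
The suspicion of \cite{pag} thus fails in every one of these dimensions. Uniqueness through $F^6$ holds exactly when $D\ge8$. The dimension-independent theorem of \cite{dks} follows as a corollary, now for arbitrary stability conditions. A second theorem gives a stronger BPS requirement that does single out (\ref{B}) in every fixed dimension.

Section 2 lists the steps of the algorithm and sums its output in closed form. Section 3 runs it by hand for $D=4,6,8,10,12$. Section 4 proves that it produces all BPS Lagrangians and no others, and then returns to uniqueness.

\section{The Algorithm}

An orthogonal transformation brings $F$ to the form $\sum_j\lambda_j\,dx^{2j-1}\wedge dx^{2j}$. All functions below are real analytic near $\lambda=0$. A function is \emph{symmetric} if it is unchanged by permutations of the $\lambda_j$. It is \emph{invariant} if it is also even in each $\lambda_j$. I write $e_a$ for the elementary symmetric polynomials of the $\lambda_j$, and $q_a$ for those of the $\lambda_j^2$. As is standard, symmetric functions are analytic functions of the $e_a$. Invariant functions are analytic functions of the $q_a$, and are the same thing as $O(2n)$-invariant functions of $F$.

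\begin{enumerate}
\item[(a)] Express the $q_a$ through traces by Newton's formula
\begin{equation}\label{newton}
\sum_{a\ge0}q_at^{2a}=\det(1+tF)=\exp\Big(-\sum_{j\ge1}\frac{T_{2j}}{2j}\,t^{2j}\Big).
\end{equation}
The characteristic identities are $q_a=0$ for $a>n$, and $q_1,\dots,q_n$ are independent. (The quantities $T_{(2a)}$ of \cite{pag} are $-q_a$. The $T_{(10)}$ printed there lacks the term $+T_2T_4^2/64$.)

\item[(b)] Choose $\kappa$. With $Z=\prod_j(1+i\sqrt\kappa\,\lambda_j)$, form
\begin{equation}\label{lb}
\ell=\frac{\mathrm{Re}\,Z-1}{\kappa}=-e_2+\kappa e_4-\kappa^2e_6+\cdots,\qquad
b=\frac{2}{\sqrt\kappa}\,\mathrm{Im}\sqrt Z=e_1+O(\lambda^3).
\end{equation}
The Taylor coefficients are polynomials in $\kappa$, which defines these functions for $\kappa\le0$ too. The function $b$ is symmetric and odd. Since $|Z|=1+\kappa B$ and $|Z|-\mathrm{Re}\,Z=2(\mathrm{Im}\sqrt Z)^2$,
\begin{equation}\label{Bsq}
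B=\ell+\tfrac12b^2 .
\end{equation}

\item[(c)] Let $\epsilon$ run over the $N=2^{n-1}$ sign vectors $(1,\pm1,\dots,\pm1)$, and let $+$ denote $(1,\dots,1)$. Put $b_\epsilon=b(\epsilon_1\lambda_1,\dots,\epsilon_n\lambda_n)$, define $\ell_\epsilon$ likewise, and form
\begin{equation}
\Delta=\prod_\epsilon b_\epsilon=\Delta_0+O(\lambda^{N+2}),\qquad
\Delta_0=\prod_\epsilon(\epsilon\cdot\lambda).
\end{equation}

\item[(d)] Choose a function $g$ that transforms like $\Delta_0$ under permutations and sign changes. For $n\ge3$ this means any invariant function. For $n=2$ it means $\lambda_1^2-\lambda_2^2$ times any invariant function.

\item[(e)] Solve the $N$ equations
\begin{equation}\label{fix}
S_\epsilon=b_\epsilon+\frac g2\prod_{\epsilon'\ne\epsilon}S_{\epsilon'},\qquad S_\epsilon(0)=0,
\end{equation}
by iteration from $S_\epsilon=b_\epsilon$.

\item[(f)] The Lagrangian and its stability condition $\Psi=0$ are given by
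\begin{equation}\label{out}
L_{\kappa,g}=B+g\prod_\epsilon S_\epsilon,\qquad \Psi=2S_+-b .
\end{equation}
\end{enumerate}

The description in (d) follows by counting signs. Permutations and sign changes of $\lambda_2,\dots,\lambda_n$ only permute the factors of $\Delta_0$. Reversing $\lambda_1$ also changes the sign of $N$ factors, and exchanging $\lambda_1,\lambda_2$ changes the sign of $N/2$ factors. So $\Delta_0$ is invariant for $n\ge3$.

In (e), either $N\ge4$ or $g(0)=0$, so the Jacobian of the system at the origin is the identity. The implicit function theorem gives a unique analytic solution, and $S_\epsilon=\epsilon\cdot\lambda+O(\lambda^3)$.

The iteration can be summed. Define polynomials $\Lambda_m(b,z)$ by $\Lambda_0=2$, $\Lambda_1=b$ and $\Lambda_{m+1}=b\Lambda_m+z\Lambda_{m-1}$. Then
\begin{align}
L_{\kappa,g}&=B+\sum_{m\ge1}\frac{g^m}{2^{m-1}m}\,[z^{m-1}]\prod_\epsilon\Lambda_m(b_\epsilon,z)\label{closed}\\
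&=B+g\Delta+\frac{g^2}{2}\sum_\epsilon\prod_{\epsilon'\neq\epsilon}b_{\epsilon'}^2+\cdots,\nonumber
\end{align}
where $[z^k]$ extracts the coefficient of $z^k$.

To derive this, treat $t=g/2$ and the $b_\epsilon$ as independent variables, and put $z=t\prod_\epsilon S_\epsilon$. Multiplying (\ref{fix}) by $S_\epsilon$ gives $S_\epsilon^2-b_\epsilon S_\epsilon=z$. Thus $S_\epsilon=s(b_\epsilon,z)$, where $s$ is the root with $s(b,0)=b$. Lagrange inversion of $z=t\prod_\epsilon s(b_\epsilon,z)$ gives
\[
z=\sum_{m\ge1}\frac{t^m}{m}\,[z^{m-1}]\prod_\epsilon s(b_\epsilon,z)^m .
\]
The other root is $-z/s$, whose $m$th power is $O(z^m)$. Hence $s^m$ may be replaced by the sum of the $m$th powers of both roots, which is $\Lambda_m$. This proves (\ref{closed}). The series converges for small $t$ and $b_\epsilon$. For $N\ge4$ the scaling $b_\epsilon\to rb_\epsilon$, $t\to r^{2-N}t$ extends this to any bounded $t$, provided the $b_\epsilon$ are small enough. For $N=2$, $t$ is itself small near $\lambda=0$.

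\section{Test Run of Algorithm}

Introduce the abbreviations
\begin{equation}
U=q_1^2-4q_2=T_4-\tfrac14T_2^2,\qquad X=8q_3+q_1U,\qquad V=U^2-64q_4,
\end{equation}
\begin{equation}
R(p)=(V-64q_1p)^2-512\,(X+16p)(4q_5-Up),
\end{equation}
where $q_1=-T_2/2$ and the other $q_a$ come from (\ref{newton}). Step (c) yields
\begin{equation}\label{deltas}
\begin{array}{ll}
D=4:&\Delta_0^2=U,\\
D=6:&\Delta_0=U,\\
D=8:&\Delta_0=V,\\
D=10:&\Delta_0=V^2-2048\,q_5X,\\
D=12:&\Delta_0=R(\sqrt{q_6})\,R(-\sqrt{q_6}).
\end{array}
\end{equation}
The first line is immediate. For the others, restrict to the hyperplane $e_1=0$. For $n\le6$ one has there
\[
\prod_j(1-z\lambda_j^2)=(1+e_2z+e_4z^2+e_6z^3)^2-z^3(e_3+e_5z)^2 .
\]
Comparing coefficients gives $e_2=-q_1/2$, $e_4=-U/8$, $e_6^2=q_6$ and
\[
8e_3^2=X+16e_6,\qquad 128\,e_3e_5=V-64q_1e_6,\qquad 4e_5^2=4q_5-Ue_6 .
\]
Eliminating $e_3$ and $e_5$ gives $R(e_6)=0$. Since $e_a=0$ for $a>n$, each of the last four right-hand sides in (\ref{deltas}) vanishes on $e_1=0$. Being invariant, it vanishes on every hyperplane $\epsilon\cdot\lambda=0$, so $\Delta_0$ divides it. It has degree $N$ and equals $\lambda_1^N$ on the first axis, so it is $\Delta_0$.

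The ABI Lagrangian begins $B=\frac12q_1-\frac\kappa8U+\frac{\kappa^2}{16}X+O(F^8)$. In $D=4,6$ the quartic term of every $L_{\kappa,g}$ is a multiple of $U$, and I choose $\kappa$ to match it. With $c$ an arbitrary constant, (\ref{closed}) then reads
\begin{equation}\label{runs}
\begin{array}{ll}
D=4,6:&L=\frac12q_1-\frac\kappa8U+\frac{\kappa^2}{16}X+c\,q_1U+O(F^8),\\[2pt]
D=8:&L=B+c\,(U^2-64q_4)+O(F^{10}),\\[2pt]
D=10:&L=B+c\,(V^2-2048\,q_5X)+O(F^{18}),\\[2pt]
D=12:&L=B+c\,R(\sqrt{q_6})R(-\sqrt{q_6})+O(F^{34}).
\end{array}
\end{equation}
For $n\ge3$, the coefficients of $g$ that first enter at order $F^{2m}$ are counted by the partitions of $m-2^{n-2}$ into parts of size at most $n$.

As a check, take $D=6$ and $\kappa=0$. Here $U=e_1W$ with $W=e_1^3-4e_1e_2+8e_3$, and therefore
\[
\tfrac12q_1+c\,q_1U=-e_2+\tfrac12(e_1+c\,q_1W)^2+O(\lambda^{10}).
\]
This is a total derivative plus a square. The next section shows that this form is exactly what the BPS property requires.

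\section{Application to Abelian Born-Infeld Action}

\subsection*{Conventions and the classification}

Space is $\mathbb R^{2n}=\mathbb C^n$ with the flat metric, and $n\ge2$. A \emph{Lagrangian} is an invariant function $L=\frac12q_1+O(\lambda^4)$. A holomorphic field is a closed form $F=\frac i2\sum H_{jk}\,dz^j\wedge d\bar z^k$ with $H$ Hermitian, and the $\lambda_j$ are the eigenvalues of $H$. A \emph{stability function} is any symmetric function $\Phi=e_1+O(\lambda^2)$. The undeformed DUY condition is $e_1=0$. The ABI one is $\theta=0$, where
\[
\theta=\kappa^{-1/2}\sum_j\arctan(\sqrt\kappa\,\lambda_j)
\]
has the same zero set as $b$.

I say that $L$ \emph{admits} $\Phi=c$ if every local holomorphic field with $\Phi=c$ and with values in a fixed small neighbourhood of $F=0$ solves the field equations of $L$. The constant $c$ is the \emph{slope}. I call $L$ \emph{BPS} if it admits $\Phi=0$ for some stability function $\Phi$. This is the requirement posed in \cite{dks,pag}.

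\medskip\noindent{\bf Theorem 1.} {\em A Lagrangian is BPS if and only if it is one of the $L_{\kappa,g}$. Its stability condition is then equivalent to $\Psi=0$, with $\Psi$ as in (\ref{out}). For $n\ge4$ the pair $(\kappa,g)$ is unique. For $n=2,3$ one may fix $\kappa$ at will, and $g$ is then unique.}

\medskip
The proof takes three lemmas. The idea is to use as coordinates the coefficients $e_a$ of the characteristic equation of $H$. Write $L(\lambda)=f(e_1,\dots,e_n)$. Indices $j,k$ denote derivatives with respect to $\lambda$, and indices $a,a'$ derivatives with respect to $e$.

\medskip\noindent{\bf Lemma 1.} {\em For small $c$, $L$ admits $\Phi=c$ if and only if
\begin{equation}\label{hess}
f_{aa'}=\rho\,\Phi_a\Phi_{a'}
\end{equation}
for some scalar $\rho$ at each point of $\Phi=c$ with distinct $\lambda_j$.}

\smallskip\noindent{\em Proof.} When $F$ has type $(1,1)$, so has $\partial L/\partial F$, by $U(n)$ invariance. Its Hermitian matrix $K$ has the eigenvectors of $H$ and the eigenvalues $L_j$. With $\partial_k=\partial/\partial z^k$, the field equations and the Bianchi identity are
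\[
\sum_k\partial_kK_{jk}=0,\qquad \partial_kH_{jl}=\partial_jH_{kl}.
\]
Consider a point where $H$ is diagonal with distinct eigenvalues. First-order perturbation theory gives
\[
\delta K_{jj}=\sum_kL_{jk}\,\delta H_{kk},\qquad
\delta K_{jk}=\frac{L_j-L_k}{\lambda_j-\lambda_k}\,\delta H_{jk}\quad(j\ne k).
\]
Put $w_{jk}=\partial_jH_{kk}$, which equals $\partial_kH_{jk}$. The $j$th field equation becomes $\sum_kM_{jk}w_{jk}=0$, where
\begin{equation}\label{M}
M_{jj}=L_{jj},\qquad M_{jk}=L_{jk}+\frac{L_j-L_k}{\lambda_j-\lambda_k}\quad(j\ne k).
\end{equation}
Differentiating $\Phi=c$ gives $\sum_k\Phi_kw_{jk}=0$ for each $j$.

There is no other constraint on the $w_{jk}$. To see this, write $H_{jk}=\partial_j\bar\partial_ku$ with $u$ real. The $w_{jk}$ correspond to the distinct monomials $z^jz^k\bar z^k$ in $u$. So any values obeying the constraint come from a real cubic polynomial $u_0$ for which $\Phi-c$ and its first derivatives vanish at the point. The equation $\Phi=c$ can be solved for $\partial^2u/(\partial x^1)^2$, because $\partial\Phi/\partial H_{11}$ is close to 1. The Cauchy-Kovalevskaya theorem, with the Cauchy data of $u_0$, gives an exact local solution with the same 3-jet.

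Hence the field equations hold at such points if and only if each row of $M$ is proportional to $(\Phi_k)$. Since $M$ is symmetric, this means $M_{jk}=\rho\,\Phi_j\Phi_k$. Points with coincident eigenvalues follow by continuity. Indeed, the allowed first derivatives of $H$ form a vector bundle over $\{\Phi(H)=c\}$, and matrices with distinct eigenvalues are dense in this base.

Finally, each $e_a$ is symmetric and affine in each $\lambda_j$, so
\[
(e_a)_{jj}=0,\qquad (e_a)_j-(e_a)_k=-(\lambda_j-\lambda_k)(e_a)_{jk}.
\]
Thus (\ref{M}) vanishes for $L=e_a$, and the chain rule gives
\[
M_{jk}=\sum_{a,a'}f_{aa'}\,(e_a)_j(e_{a'})_k .
\]
The matrix $(e_a)_j$ is invertible when the $\lambda_j$ are distinct, and (\ref{hess}) follows. $\Box$

\medskip\noindent{\bf Lemma 2.} {\em $L$ admits $\Phi=0$ if and only if
\begin{equation}\label{bog}
L=\sum_{a=1}^nc_ae_a+\tfrac12\Psi^2
\end{equation}
for constants $c_a$ and a stability function $\Psi$ with the same zero set as $\Phi$. In that case $c_a=f_a(0)$, $c_2=-1$, $c_a=0$ for odd $a$, and $\Psi$ is odd.}

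\smallskip\noindent{\em Proof.} If (\ref{bog}) holds, then $f_{aa'}=\Psi_a\Psi_{a'}$ on $\Psi=0$, and Lemma 1 applies.

Conversely, in the coordinates $e_a$ the set $\Sigma=\{\Phi=0\}$ is a connected analytic graph over $(e_2,\dots,e_n)$ through the origin. The points coming from distinct real $\lambda_j$ form a nonempty open subset of $\Sigma$. On that subset (\ref{hess}) says that each $df_a$ vanishes on vectors tangent to $\Sigma$. By analyticity, $f_a$ equals the constant $c_a=f_a(0)$ on all of $\Sigma$.

The function $f-\sum c_ae_a$ therefore vanishes on $\Sigma$ together with its gradient, so it equals $h\Phi^2$ with $h$ analytic. From $L=\frac12e_1^2-e_2+O(\lambda^4)$ one reads off $c_1=0$, $c_2=-1$ and $h(0)=\frac12$. Put $\Psi=\sqrt{2h}\,\Phi$.

The symmetry $\lambda\to-\lambda$ acts by $e_a\to(-1)^ae_a$, so $c_a=0$ for odd $a$. Then $\Psi^2$ is even, and the linear term of $\Psi$ forces $\Psi$ to be odd. $\Box$

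\medskip\noindent{\bf Lemma 3.} {\em In (\ref{bog}), $\sum c_ae_a$ is the function $\ell$ of (\ref{lb}). For $n\ge4$ this holds with $\kappa=c_4$, and for $n=2,3$ with every $\kappa$.}

\smallskip\noindent{\em Proof.} For $n=2,3$ both functions equal $-e_2$. Let $n\ge4$. Split $\lambda=(x,y)$ with $x=(\lambda_1,\lambda_2,\lambda_3)$, and use the independent coordinates $\xi_a=e_a(x)$ and $\eta_a=e_a(y)$. The part of $\sum c_ae_a$ that is odd in $x$ is $\xi_1P+\xi_3Q$, where
\[
P=\sum_{2k+2\le n}c_{2k}\,\eta_{2k-1},\qquad Q=\sum_{2k+2\le n}c_{2k+2}\,\eta_{2k-1}\qquad(k\ge1).
\]
Write $\Psi=A+C$, with $A$ odd and $C$ even in $x$. Since $L$ is even in $x$,
\[
AC=-(\xi_1P+\xi_3Q).
\]
Differentiate with respect to $\xi_1$ and $\xi_3$ at $\xi=0$, where $A$ vanishes. This gives $A_{\xi_1}C=-P$ and $A_{\xi_3}C=-Q$. As $A_{\xi_1}=1$ at the origin, $Q$ is an analytic multiple of $P$.

Both are linear forms in $\eta$, and $P\ne0$ because $c_2=-1$. So $Q$ is a constant multiple of $P$. The coefficient of $\eta_1$ shows that $Q=-c_4P$. That is, $c_{2k+2}=-c_4c_{2k}$ whenever $2k+2\le n$. $\Box$

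\medskip\noindent{\em Proof of Theorem 1.} A signed permutation $w$ permutes the linear forms $\epsilon\cdot\lambda$ up to sign, say $\epsilon\cdot(w\lambda)=s_\epsilon\,\tilde\epsilon\cdot\lambda$. For any odd symmetric function, such as $b$, one likewise has $b_\epsilon(w\lambda)=s_\epsilon b_{\tilde\epsilon}(\lambda)$. The product of the $s_\epsilon$ is the sign by which $\Delta_0$ changes.

Let $g$ be as in step (d). Then the functions $\tilde S_{\tilde\epsilon}(\lambda)=s_\epsilon S_\epsilon(w\lambda)$ also solve (\ref{fix}), so $\tilde S=S$ by uniqueness. Consequently $L_{\kappa,g}$ is invariant and $S_+$ is symmetric. By (\ref{fix}), $g\prod_\epsilon S_\epsilon=2S_+(S_+-b)$. With (\ref{Bsq}) this gives
\[
L_{\kappa,g}=\ell+\tfrac12b^2+2S_+(S_+-b)=\ell+\tfrac12\Psi^2 .
\]
By Lemma 2, $L_{\kappa,g}$ admits $\Psi=0$.

Now let $L$ be BPS. Lemmas 2 and 3 give $L=\ell+\frac12\Psi^2$ with $\Psi$ odd and symmetric. Since $L$ and $B$ are invariant, for every $\epsilon$
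\begin{equation}\label{alleps}
L=\ell_\epsilon+\tfrac12\Psi_\epsilon^2,\qquad B=\ell_\epsilon+\tfrac12b_\epsilon^2 ,
\end{equation}
where $\Psi_\epsilon$ is defined as in step (c). Put $S_\epsilon=\frac12(\Psi_\epsilon+b_\epsilon)$. Subtracting the two equations gives
\begin{equation}\label{diff}
L-B=2S_\epsilon(S_\epsilon-b_\epsilon).
\end{equation}
The linear parts $\epsilon\cdot\lambda$ of the $S_\epsilon$ are nonzero and pairwise non-proportional. The $S_\epsilon$ are therefore distinct primes in the ring of convergent power series, which has unique factorization. Each divides $L-B$, so $L-B=g\prod_\epsilon S_\epsilon$ with $g$ analytic.

The product transforms like $\Delta_0$ and $L-B$ is invariant, so $g$ is as in step (d). Cancelling $2S_\epsilon$ in (\ref{diff}) gives (\ref{fix}). Thus $L=L_{\kappa,g}$.

For uniqueness, note that $L$ determines $\ell$ through $c_a=f_a(0)$, and hence determines $\kappa$ when $n\ge4$. Once $\kappa$ is fixed, $L$ determines $\Psi$, the $S_\epsilon$ and $g$ in turn. $\Box$

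\medskip
Together with (\ref{closed}) and (\ref{runs}), this proves the first row of the table in Section 1.

\subsection*{Consequences}

\noindent{\bf Corollary 1.} {\em $L$ admits the ABI condition $\theta=0$ if and only if $L=B+h\Delta^2$ with $h$ invariant.}

\smallskip\noindent{\em Proof.} Such an $L$ equals $\ell+\frac12b^2\big(1+2h\prod_{\epsilon\ne+}b_\epsilon^2\big)$, so Lemma 2 applies.

Conversely, let $L=L_{\kappa',g}$, with $\Psi$ having the same zero set as $b$. For $n\le3$ I may take $\kappa'=\kappa$. For $n\ge4$, (\ref{fix}) shows that $\Psi$ agrees below order 7 with the function $b$ built from $\kappa'$. So its zero set is $e_1=\frac{\kappa'}3\sum\lambda_j^3+O(\lambda^5)$, which forces $\kappa'=\kappa$. Now $b^2$ divides $L-B=\frac12(\Psi^2-b^2)$. By invariance every $b_\epsilon^2$ divides it, and hence so does $\Delta^2$. $\Box$

\smallskip
This proves the second row of the table. (In $D=4$ the quartic term of $h\Delta^2$ only shifts $\kappa$.) For example, the polynomial $\frac12q_1+c\Delta_0^2$ admits the undeformed DUY condition exactly.

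\medskip\noindent{\bf Corollary 2.} {\em Suppose one series in the traces $T_j$ defines a BPS Lagrangian for infinitely many $n$, with arbitrary stability functions. Then it is the series of $B$ for some $\kappa$.}

\smallskip\noindent{\em Proof.} For each such $n\ge5$, the series agrees with $B$ below order $2^{n-1}>2n$, with $\kappa$ fixed by the quartic term. Monomials in the even traces of total degree at most $2n$ are linearly independent in dimension $2n$. So the coefficients agree through order $2n$, and $n$ is unbounded. $\Box$

\medskip
The new Lagrangians also obey the Bogomolny bounds of the ABI action, whether or not $F$ is holomorphic. Let $\gamma$ be the Clifford map on forms, built from Hermitian gamma matrices, and put
\[
\Gamma(F)=\sum_{k\ge1}\frac{\kappa^{k-1}}{(2k)!}\,\gamma(F^{\wedge2k}).
\]

\noindent{\bf Corollary 3.} {\em For every unit spinor $\zeta$ and every small $F$, $L_{\kappa,g}(F)\ge\zeta^\dagger\Gamma(F)\zeta$. On a flat torus, holomorphic fields with $\Psi=0$ minimize the action among small fields of the same flux.}

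\smallskip\noindent{\em Proof.} In a frame where $F$ is skew-diagonal, $\Gamma=\ell(\sigma_1\lambda_1,\dots,\sigma_n\lambda_n)$ with commuting involutions $\sigma_j=-i\gamma_{2j-1}\gamma_{2j}$. Its eigenvalues are the $\ell_\epsilon$, so (\ref{alleps}) gives the inequality.

For constant $\zeta$ the right side is a combination of the forms $F^{\wedge2k}$ wedged with constant forms. Its integral therefore depends only on the flux. Take the spinor with all $\sigma_j=1$, which up to phase is the same in every unitary frame. On holomorphic fields the two sides then differ by $\frac12\Psi^2$. $\Box$

\subsection*{Uniqueness restored}

\noindent{\bf Theorem 2.} {\em Fix any $n\ge2$. If $L$ admits $\Phi=c$ for a sequence of distinct slopes $c\to0$, then $L=B$ for some real $\kappa$. Conversely, $B$ admits $\theta=c$ for all small $c$.}

\smallskip\noindent{\em Proof.} For $L=B$, direct substitution in (\ref{M}) gives
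\[
M_{jk}=\frac{1+\kappa B}{(1+\kappa\lambda_j^2)(1+\kappa\lambda_k^2)}=(1+\kappa B)\,\theta_j\theta_k ,
\]
which proves the converse.

Now let $L$ be as in the hypothesis. By Lemma 1 the $2\times2$ minors of $(f_{aa'})$ vanish on infinitely many level sets of $\Phi$, which accumulate at $\Phi=0$. Being analytic, they vanish identically. Give $e_a$ weight $a$, and write $f=\frac12e_1^2-e_2+v$, so that $v$ has weight at least 4. Then
\begin{equation}\label{ma}
v_{aa'}=v_{1a}v_{1a'}-v_{11}v_{aa'}\qquad(a,a'\ge2).
\end{equation}
The same equations hold for $B$.

Choose $\kappa$ so that $L$ and $B$ have the same coefficient of $\lambda_1^4$. Suppose $L\ne B$, and let $Y$ be the lowest nonzero homogeneous part of $L-B$. It is invariant and has degree $d\ge4$. Subtract the equations (\ref{ma}) for $L$ and $B$. The difference of the right sides has weight at least $d+2-a-a'$, while $Y_{aa'}$ has weight $d-a-a'$. So $Y_{aa'}=0$ for $a,a'\ge2$, and
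\[
Y=y_0e_1^d+\sum_{a=2}^{\min(n,d)}y_a\,e_1^{d-a}e_a .
\]

Set $\lambda_3=\dots=\lambda_n=0$. The restriction of $Y$ is divisible by $(\lambda_1+\lambda_2)^{d-2}$ and is even in $\lambda_2$. It is therefore divisible by $(\lambda_1^2-\lambda_2^2)^{d-2}$. For $d>4$ the degree of this factor exceeds $d$, so the restriction vanishes. For $d=4$ it vanishes by the choice of $\kappa$. Hence $y_0=y_2=0$.

Let $a\ge3$ be the least index with $y_a\neq0$, and set $\lambda_j=0$ for $j>a$. Then
\[
Y=y_a(\lambda_1+\dots+\lambda_a)^{d-a}\lambda_1\cdots\lambda_a ,
\]
which has a nonzero term linear in $\lambda_a$. This contradicts the invariance of $Y$. $\Box$

\medskip
Both theorems apply to static magnetic fields on a D$(2n)$-brane. The invariants in $2n+1$ dimensions are again $q_1,\dots,q_n$, and reflection symmetry removes the components of $\partial L/\partial F$ with an index outside $\mathbb C^n$. Likewise, in Lorentzian ten dimensions, holomorphic fields on $\mathbb C^4$ test only the restriction of $L$ to $q_5=0$. For D8- and D9-branes, the zero-slope BPS requirement on $\mathbb C^4$ thus fixes the action through $F^6$ and leaves the $F^8$ term $U^2-64q_4$ free. The nonzero slopes remove this freedom.

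These results concern abelian, derivative-free Lagrangians near $F=0$. I do not claim that the $L_{\kappa,g}$ have supersymmetric completions or arise in string theory.

\subsection*{Acknowledgements}
The method of constraining the action by its BPS solutions is that of \cite{dks}. Formula (\ref{newton}) and the product over signs $\Delta_0$ are classical, as is the fact that the $e_a$ of a Hessian are total derivatives \cite{rei}. The $g=0$ case of (\ref{alleps}) and of Corollary 3, and the converse in Theorem 2, are the known calibration properties of the ABI action \cite{mmms,jy}. The matrix $\Gamma$ is modelled on the kappa-symmetry operator \cite{bkop}. The freedom in $D=4$ is the familiar fact that adding $F_+^2F_-^2$ times any invariant preserves self-dual solutions; compare the $\mathcal N=1$ theories of \cite{dp,cf}.

\begin{thebibliography}{99}
\bibitem{born} M. Born and L. Infeld, Proc. Roy. Soc. A144 (1934) 425.
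\bibitem{tsey} A.A. Tseytlin, {\em Born-Infeld action, supersymmetry and string theory}, hep-th/9908105.
\bibitem{mmms} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, {\em Nonlinear instantons from supersymmetric $p$-branes}, hep-th/9911206.
\bibitem{jy} A. Jacob and S.-T. Yau, {\em A special Lagrangian type equation for holomorphic line bundles}, arXiv:1411.7457.
\bibitem{pag} J.A.G. Pagaran, {\em Maxwell $F^N$ characteristic equation algorithm applied to Abelian Born-Infeld action in D$p$-branes}, hep-th/0301051.
\bibitem{delb} R. Delbourgo, preprint UTAS-PHYS-93-42 (1993), as cited in \cite{pag}.
\bibitem{dks} L. De Foss\'e, P. Koerber and A. Sevrin, {\em The uniqueness of the Abelian Born-Infeld action}, hep-th/0103015.
\bibitem{koe} P. Koerber, {\em Abelian and non-abelian D-brane effective actions}, hep-th/0405227.
\bibitem{rei} R.C. Reilly, Michigan Math. J. 20 (1973) 373.
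\bibitem{bkop} E. Bergshoeff, R. Kallosh, T. Ort\'in and G. Papadopoulos, Nucl. Phys. B502 (1997) 149, hep-th/9705040.
\bibitem{dp} S. Deser and R. Puzalowski, J. Phys. A13 (1980) 2501.
\bibitem{cf} S. Cecotti and S. Ferrara, Phys. Lett. B187 (1987) 335.
\end{thebibliography}
\end{document}
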